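# Optimal Regret for Learning Quasi-Arithmetic Pools

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neyman and Roughgarden associated to each proper scoring rule an aggregation method, quasi-arithmetic (QA) pooling. They showed that its expert weights can be learned with regret $O(\sqrt T)$ when the rule is bounded and has convex exposure. For the logarithmic rule and calibrated experts, they later obtained $O(\sqrt T\log T)$. We find the true rates and examine both hypotheses.

- For logarithmic pooling of $m$ calibrated experts over $n$ outcomes, the minimax regret is $\Theta\big((m\log m)^{2/3}(nT)^{1/3}\big)$ for large $T$, with absolute constants.
- For every bounded rule with convex exposure, an explicit formula gives the minimax regret up to a factor of $O(m\log T)$. The minimax regret is always $o(\sqrt T)$.
- With calibrated experts, every rule with convex exposure admits sublinear regret, whether or not it is bounded.
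- The pooled score is always concave in the weights if and only if the rule has convex exposure. Without convex exposure, deterministic algorithms suffer linear regret.

## 1. Introduction and motivation

### 1.1 Learning how much to trust each expert

You run a flood warning service and subscribe to several hydrological models. Each morning you commit to a weight for each model, pool their forecasts, and publish the result. Each evening you are scored. After many days, how far can you have fallen behind the best fixed choice of weights?

Neyman and Roughgarden [NR23a] argue that a forecaster paid by a proper scoring rule $s$ should use QA pooling with respect to $s$. This is linear pooling for the quadratic rule and logarithmic pooling for the logarithmic rule. Their max-min theorem says that the QA pool maximizes the guaranteed profit over following a random expert. Their learning theorem [NR23a, Theorem 5.3], which we improve, gives regret $O(\sqrt{mT})$ if $s$ is bounded and has *convex exposure*. They ask what happens when either hypothesis is dropped.

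For unbounded rules the adversary must be restricted. In [NR23b] the experts are required to be calibrated, and logarithmic pooling is learned with regret $O(m^{(3-\alpha)/2}n\sqrt T\log T)$ for any fixed $\alpha\in(0,1/2)$. To our knowledge this is the best previous bound.

### 1.2 Our results

**(Section 4) The max-min profit determines the regret.** The guaranteed profit from pooling just two forecasts determines, up to a logarithmic factor in $T$, how quickly weights can be learned. This holds for all bounded rules with convex exposure. With calibrated experts it holds for a class that includes every binary rule. We also prove sublinear calibrated regret for *every* rule with convex exposure. The rate can be worse than $\sqrt T$.

**(Section 5) The exact rate for logarithmic pooling.** Our main result is tight in all three parameters.

**Theorem (informal).** *Against $m$ calibrated experts and $n$ outcomes, the best possible regret for logarithmic pooling is of order $(m\log m)^{2/3}(nT)^{1/3}$.*

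Here is the intuition for the exponent. If the realized outcome was given probability about $\epsilon$, the loss has curvature about $\epsilon$. Calibration allows only about $\epsilon T$ such steps. They cost roughly $\min\{1/\epsilon,\sqrt{\epsilon T}\}$, which is largest at $\epsilon=T^{-1/3}$.

**(Section 6) Convex exposure is necessary.** Concavity in the weights characterizes convex exposure. For bounded rules, so does deterministic no-regret learning with arbitrarily many experts.

## 2. Related work

**Online logistic regression.** Logarithmic pooling is a form of logistic regression with unbounded features. For bounded features and a large decision set, Hazan, Koren and Levy [HKL14] found a $T^{1/3}$ rate in one dimension and a $\sqrt T$ rate in higher dimensions. Under calibration, the exponent $1/3$ persists in every dimension. Improper predictors attain logarithmic regret in logistic regression [FKLMS18]. As in [NR23a, NR23b], our learner must instead choose weights before seeing the forecasts.

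**Curvature and fast rates.** The algorithm of Section 4 plays the mean of exponential weights, following [Cov91, KW99]. We also use the Online Newton Step [HAK07]. Kamijima and Ito [KI24] study Lipschitz losses of which all but a few are exp-concave. Their tradeoff resembles the intuition above, but our gradients are unbounded. Moduli of convexity are used to derive statistical rates in [BJM06].

**Duality and information.** Our upper bound in Section 5 uses minimax duality [AABR09] and an information-theoretic analysis of Bayesian regret [RV16], a combination used in [BDKP15, LS19]. Chaining of mutual information appears in [AAV18]. The new ingredient is a code for the best weight vector whose entropy does not grow with $T$ (Lemma 5.3).

## 3. Preliminaries

There are $m\ge2$ experts and $n\ge2$ outcomes. We write $\Delta^n$ for the simplex, $\mathbf e_j$ for its vertices, $\mathbf 1$ for the all-ones vector, and $\bar p$ for the uniform forecast. The letter $C$ denotes absolute constants, which may change from line to line.

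### 3.1 Scoring rules and pooling

We keep the standing assumptions of [NR23a]. The rule $s$ is strictly proper, and $s(p;j)=-\infty$ is allowed only if $p(j)=0$. Both $s$ and its expected reward function are continuous. Experts report forecasts in $\mathcal D$, the set on which all scores are finite.

We work with the loss $\ell(p;j)=s(\mathbf e_j;j)-s(p;j)\ge0$, which changes neither pools nor regret. Let $\ell(p)$ be the vector of losses, and put
$$H(p)=\langle p,\ell(p)\rangle,\qquad D(x\|p)=\langle x,\ell(p)\rangle-H(x),\qquad A=\max_j\ell(\bar p;j).$$
Then $0\le H\le A$. The function $H$ is strictly concave, and in the interior of $\Delta^n$ its gradient is $\ell$ modulo $\mathbf 1$.

For $\theta\in\mathbb R^n$, let $x(\theta)$ minimize $\langle x,\theta\rangle-H(x)$ over $\Delta^n$, and let $\Phi(\theta)$ be the minimum. The minimizer is unique, so $x(\theta)$ is continuous and is the gradient of the concave function $\Phi$. The *QA pool* of $p_1,\dots,p_m$ with weights $w\in\Delta^m$ is $p_w=x(\theta)$, where $\theta=\sum_iw_i\ell(p_i)$. For such $\theta$, the max-min theorem [NR23a, Theorem 4.1] gives
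$$\ell(x(\theta);j)\le\theta_j-\Phi(\theta),\quad\text{with equality if }x(\theta)_j>0.\tag{1}$$

The rule has *convex exposure* if $\mathcal E=\{\ell(p)+c\mathbf 1:p\in\mathcal D,\ c\in\mathbb R\}$ is convex. In that case (1) is an equality for every $j$. The logarithmic rule and all binary rules have convex exposure [NR23a].

The *max-min profit* from pooling $p\ne q$ with equal weights is
$$J(p,q)=\min_x\tfrac12\big(D(x\|p)+D(x\|q)\big),\qquad 0<J(p,q)\le\tfrac12D(p\|q).$$
We set $J(p,p)=0$. A *scenario* $z=(p_1,\dots,p_m;j)$ determines a loss $L(w)=\ell(p_w;j)$. Under convex exposure, equality in (1) shows that $L$ is convex and that
$$L\Big(\frac{u+w}2\Big)=\frac{L(u)+L(w)}2-J(p_u,p_w).\tag{2}$$
In particular $0\le L\le M$, where $M=\max_i\ell(p_i;j)$.

### 3.2 The learning problem

At each step $t\le T$ the learner picks $w_t\in\Delta^m$ and then sees a scenario $z_t$, with loss $L_t$. The regret is $\sum_tL_t(w_t)-\min_u\sum_tL_t(u)$.

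- In the *adversarial* setting [NR23a], $z_t$ is arbitrary.
- In the *calibrated* setting [NR23b], an adversary who knows the past and $w_t$ picks the distribution of $z_t$. It must satisfy $\Pr[j=k\mid p_i]=p_i(k)$ for all $i,k$.

Let $R_T^{\rm adv}$ and $R_T^{\rm cal}$ be the minimax expected regrets of deterministic algorithms. The lower bounds of Sections 4 and 5 hold for randomized algorithms as well. Calibration implies
$$\mathbb E[1/p_i(j)]\le n,\qquad \mathbb E\,M\le mA.\tag{3}$$

Let $U$ be the set of weight vectors whose coordinates are positive multiples of $1/(mT)$, so that $|U|\le(eT)^m$. For each $u^*\in\Delta^m$, some $u\in U$ satisfies $u\ge(1-1/T)u^*$. Convexity then gives $L_t(u)\le L_t(u^*)+M_t/T$. Thus **competing only with $U$ costs at most $\frac1T\sum_tM_t$**. In the calibrated setting this has expectation at most $mA$.

## 4. The max-min profit determines the regret

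Throughout this section $s$ has convex exposure.

**Definition 4.1.** For distinct $p,q\in\mathcal D$ and an outcome $j$, let $d=|\ell(p;j)-\ell(q;j)|$. Let $N=T$ in the adversarial setting and $N=T\min\{p(j),q(j)\}$ in the calibrated setting. Define $\rho_T^{\rm adv}$ and $\rho_T^{\rm cal}$ by
$$\rho_T=\sup_{p,q,j}\ \min\Big\{dN,\ d\sqrt N,\ \frac{d^2}{J(p,q)}\Big\}.$$

Since $p(j)\ell(p;j)\le A$, we have $\rho_T^{\rm cal}\le AT<\infty$. Call $s$ *cautious* if $p_w(j)\ge\min_ip_i(j)$ always holds. Every binary rule is cautious, as is the logarithmic rule.

**Theorem 4.2.**

(a) *If $B=\sup\ell$ is finite, then*
$$\tfrac1{64}\rho_T^{\rm adv}-B\le R_T^{\rm adv}\le(m\ln(eT)+2)\,\rho_T^{\rm adv}.$$

(b) *If $s$ is cautious and $T\ge n$, then*
$$\tfrac1{80}\rho_T^{\rm cal}-A\le R_T^{\rm cal}\le m(\ln(eT)+3n)(\rho_T^{\rm cal}+3A).$$

(c) *For every $s$ with convex exposure, $R_T^{\rm cal}=o(T)$.*

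To interpret the formula, suppose that two experts are assigned $p$ and $q$ at random on $N$ steps. The luckier expert gains about $d\sqrt N$, while pooling earns $NJ$. Parts (a) and (b) say that this simple adversary is nearly optimal.

*Proof of the upper bounds.* Start with the uniform distribution $\nu_1$ on $U$. At step $t$, play the mean $w_t$ of $\nu_t$, and update
$$\nu_{t+1}(u)\propto\nu_t(u)\exp(\min\{\eta r_t(u),1\}),\qquad r_t(u)=L_t(w_t)-L_t(u).$$
Jensen's inequality gives $L_t(w_t)\le\mathbb E_{v\sim\nu_t}L_t((v+w_t)/2)$. By (2), $\mathbb E_vr_t(v)\le-2\mathbb E_vJ(p_v,p_{w_t})$. Also $e^{\min\{y,1\}}\le1+y+\min\{y^2,|y|\}$. Since $\nu_{T+1}(u)\le1$, every $u\in U$ satisfies
$$\sum_tr_t(u)\le\frac{m\ln(eT)}\eta+\sum_t\mathbb E_{v\sim\nu_t}\big[\min\{\eta r_t(v)^2,|r_t(v)|\}-2J(p_v,p_{w_t})\big]+\sum_t\Big(L_t(w_t)-\frac1\eta\Big)_+.\tag{4}$$
Write $\rho=\rho_T$. If $\eta\le1/\rho$, then considering each of the three terms in Definition 4.1 gives
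$$\min\{\eta d^2,d\}\le J(p,q)+\rho/N.\tag{5}$$

For (a), take $\ell(p;j)=B$ and $q=\mathbf e_j$ to see that $\rho\ge B$. Set $\eta=1/\rho$. The last sum in (4) vanishes, the middle sum is at most $\rho$, and passing to $U$ costs at most $B\le\rho$.

For (b), set $\eta=1/(\rho+2A)$. By (3), (5) and cautiousness, the middle sum has expectation at most $mn\rho$.

To bound the last sum, suppose that $\ell(p;j)>1/\eta$. The pair $(p,\bar p)$ has $d>\rho+A$ and $J\le A/2$, so $d^2/J>\rho$. Hence $d\min\{N,\sqrt N\}\le\rho$, which forces $N<1$ and $d\le\rho/N$. Therefore, for every $p$,
$$(\ell(p;j)-1/\eta)_+\le\frac\rho T\Big(n+\frac1{p(j)}\Big).$$
The last sum thus has expectation at most $2mn\rho$. Adding $mA$ proves the bound.

For (c), let $\omega(y)=\max_p\sum_jp(j)(\ell(p;j)-y)_+$. The function being maximized equals $H(p)-\sum_jp(j)\min\{\ell(p;j),y\}$. It is continuous and decreases pointwise to zero as $y\to\infty$. By Dini's theorem, $\omega(y)\to0$.

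Calibration gives $\mathbb E(M_t-y)_+\le m\omega(y)$. Moreover $|r_t|\le M_t$ and $\min\{\eta M^2,M\}\le4\eta y^2+2(M-y)_+$. With $\eta=T^{-1/2}$ and $y=T^{1/8}$, (4) yields
$$R_T^{\rm cal}\le m\sqrt T\ln(eT)+4T^{3/4}+3mT\omega(T^{1/8})+mA=o(T).\qquad\square$$

*Proof of the lower bounds.* Fix $p,q,j$ and $0<N'\le N$. Let the $\xi_t$ be independent, equal to each of $\pm1$ with probability $N'/(2T)$ and to $0$ otherwise. If $\xi_t=1$, expert 1 reports $p$, the others report $q$, and $j$ occurs. If $\xi_t=-1$, the roles of $p$ and $q$ are exchanged. If $\xi_t=0$, the experts are unanimous.

In the calibrated setting, the unanimous report $p$ is accompanied by the outcome measure $\frac12(p-\frac{N'}T\mathbf e_j)$, and likewise for $q$. This makes every expert calibrated.

Let $S=\sum_t\xi_t$. Since $\mathbb ES^2=N'$ and $\mathbb ES^4\le N'+3N'^2$, Hölder's inequality gives $\mathbb E|S|\ge\frac12\min\{N',\sqrt{N'}\}$. On steps with $\xi_t\ne0$, measure gains against the average of $\ell(p;j)$ and $\ell(q;j)$. By convexity and (2), the learner gains at most $J$ per such step in expectation. The better of experts 1 and 2 gains $d|S|/2$ in total. Hence
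$$R_T\ge\tfrac d4\min\{N',\sqrt{N'}\}-N'J.$$
If $J\le d/8$, take $N'=\min\{N,(d/(8J))^2\}$ to obtain
$$R_T\ge\tfrac d8\min\{N,\sqrt N,d/(8J)\}.\tag{6}$$

If $J>d/8$, the minimum in Definition 4.1 is at most $8d\min\{1,N\}$. As $R_T\ge0$, this proves (a), and it also handles (b) when $d\le5A$.

In the remaining case, assume by symmetry that $\ell(p;j)\ge d>5A$. The pair $(p,\bar p)$ has loss difference at least $4d/5\ge8J(p,\bar p)$, and its value of $N$ is at least $\min\{1,N\}$. Applying (6) to this pair gives $R_T\ge\frac d{10}\min\{1,N\}$. $\square$

The next two results are proved in Appendix A. The first says that $\sqrt T$ is not the optimal rate for any rule covered by the learning theorem of [NR23a].

**Proposition 4.3.** *If $s$ is bounded and has convex exposure, then $R_T^{\rm adv}=o(\sqrt T)$ for each fixed $m$.*

**Corollary 4.4.** *Fix $m$, $n$ and $\gamma\in(0,2)\setminus\{1\}$. For the rule with expected reward $\sum_jp(j)^\gamma/(\gamma(\gamma-1))$,*
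$$\Omega(T^{\beta})\le R_T^{\rm cal}\le O(T^\beta\log T),\qquad\beta=\max\Big\{1-\gamma,\frac{2-\gamma}3\Big\}.$$

Letting $\gamma\to0$ shows that no exponent below $1$ can replace $o(T)$ in Theorem 4.2(c).

**Remark 4.5.** The factor $\log T$ in Theorem 4.2(a) cannot be removed. For the quadratic rule $\rho_T^{\rm adv}$ is bounded, while the regret is $\Omega(\log T)$ (see [AABR09]).

## 5. The exact rate for logarithmic pooling

In this section $\ell(p;j)=-\ln p(j)$, so that $p_w(j)\propto\prod_ip_i(j)^{w_i}$.

**Theorem 5.1.** *There are absolute constants $c_1,c_2>0$ such that, for all $m,n\ge2$ and all $T\ge T_0(m,n)$,*
$$c_1(m\ln m)^{2/3}(nT)^{1/3}\le R_T^{\rm cal}\le c_2(m\ln m)^{2/3}(nT)^{1/3}.$$

The upper bound uses calibration only through (3). We charge each step the *cost* $c(w)=\sum_iw_i/p_i(j)$, whose expectation is at most $n$.

### 5.1 A single step

Fix a scenario and weight vectors $w,u$, with $w$ positive. Write $y^-=\max\{-y,0\}$ and set
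$$q=p_w(j),\qquad c=c(w),\qquad r_i=\langle\nabla L(w),w-\mathbf e_i\rangle,\qquad b=\sum_iu_ir_i^-.$$
We have $\langle r,w\rangle=0$, and convexity gives $e^{-r_i}\le q/p_i(j)$. By Jensen's inequality,
$$qc\ge1,\qquad\sum_iw_ie^{r_i^-}\le2qc,\qquad e^b\le\sum_iu_ie^{r_i^-}.\tag{7}$$

Let $\kappa=q/2$ and define
$$F(x)=-\ln\big(\kappa+(1-\kappa)e^{-x/(1-\kappa)}\big),\qquad f=F(\langle r,u\rangle),\qquad\psi(y)=e^y-1-y.$$
The function $F$ is increasing and 2-Lipschitz, with $F(0)=0$. Thus $-2b\le f\le\ln(2/q)$. We claim that
$$L(w)-L(u)\le f\le\langle r,u\rangle-\tfrac q2\psi(f).\tag{8}$$

For the first inequality, write $e^{L(u)-L(w)}=\sum_kp_w(k)e^{v_k}$, where $v_k=\sum_i(u_i-w_i)\ln\frac{p_i(k)}{p_i(j)}$. Here $v_j=0$ and $\sum_kp_w(k)v_k=-\langle r,u\rangle$. Set aside mass $\kappa$ at $j$ and apply Jensen's inequality to the rest. The second inequality follows from
$$F^{-1}(f)-f=\int_0^f\frac{\kappa(e^y-1)}{1-\kappa e^y}\,dy\ge\kappa\psi(f).$$

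We will approximate $f$ at a sequence of resolutions. The next lemma bounds the errors.

**Lemma 5.2.** *Let $\eta>0$ and $0<\alpha\le1$. For $0\le k<K$, let $0\le\hat u_k\le u$ coordinatewise and put $\epsilon_k=\min\{1,\max_i(u_i-\hat u_{k,i})/w_i\}$. Let $f_k=F(\langle r,\hat u_k\rangle)$ if $2^k>\alpha\sqrt{q/\eta}$, and $f_k=0$ otherwise. Then*
$$\sum_{k<K}2^k\eta(f-f_k)^2\le C\alpha q\psi(f)+C\eta^2\Big(c+\frac{e^b}q\Big)+\alpha^{-5}\eta^2c\sum_{k<K}128^k\epsilon_k.$$

*Proof.* Levels with $2^k\le\alpha\sqrt{q/\eta}$ exist only if $q\ge\eta$. Together they contribute at most $2\alpha\sqrt{q\eta}\,f^2$. If $f\ge-1$, then $\sqrt{q\eta}\,f^2\le4q\psi(f)$. If $f<-1$, then
$$\sqrt{q\eta}\,f^2=(q|f|)^{3/4}(\eta^2|f|^5/q)^{1/4}\le4q\psi(f)+\eta^2(2b)^5/q.$$
Both bounds are of the required form.

Now consider any other level. Let $a=\sum_iw_i|r_i|=2\sum_iw_ir_i^-$, so that $e^{a/2}\le2qc$ by (7). If $\epsilon_k<1$, then $|f-f_k|\le2a\epsilon_k$. In all cases $-b\le\langle r,\hat u_k\rangle\le\langle r,u\rangle+b$, so $|f-f_k|\le f_++2b$. Therefore
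$$|f-f_k|\le\epsilon_kW,\qquad\text{where }W=f_++2b+2a\ \text{ and }\ W^4\le C(\psi(f)+e^b+qc).$$
Put $\tilde q=\min\{q,\eta^2/q\}$. At this level $1/\tilde q\le\alpha^{-4}16^k/q\le\alpha^{-4}16^kc$. By AM–GM,
$$2^k\eta\epsilon_k^2W^2\le\alpha2^{-k}\tilde qW^4+\frac{8^k\eta^2\epsilon_k}{\alpha\tilde q}.$$
Since $\tilde qW^4\le C(q\psi(f)+\eta^2e^b/q+\eta^2c)$, summing over $k$ finishes the proof. $\square$

### 5.2 A short code for the best weights

Let $z_1,\dots,z_T$ be a random sequence of scenarios taking finitely many values, and let $u\in U$ be a function of it. Write $\mathbb E_t$ for expectation given $z_1,\dots,z_{t-1}$, which we call the *past*. Put
$$w_t=\mathbb E_tu,\qquad\bar c_t=\mathbb E_tc_t(w_t),\qquad Q=\mathbb E\sum_t\bar c_t.$$

Lemma 5.2 asks us to approximate $u$ *relative to $w_t$*. A coordinate of $u$ can lie at any of about $\log T$ scales, so naming its scale is too expensive. We instead name a time at which $w_t$ has approached that scale.

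**Lemma 5.3.** *For $0<\delta\le1/2$ there is a random variable $Z$ with Shannon entropy $\operatorname{Ent}(Z)\le Cm\ln(1/\delta)$, and there are vectors $0\le\hat u_t\le u$ determined by $Z$ and the past, such that*
$$\mathbb E\sum_t\bar c_t\min\Big\{1,\max_i\frac{u_i-\hat u_{t,i}}{w_{t,i}}\Big\}\le4m\delta Q.$$

*Proof.* It suffices to treat one coordinate, so we drop the index $i$. Let $y_t=u/w_t$, and note that $\mathbb E_ty_t=1$.

Assign step $t$ to block number $\lfloor(\bar c_1+\dots+\bar c_t)/(\delta Q)\rfloor$, which is determined by the past. Call the first step of each nonempty block a *checkpoint*. The expected number of checkpoints is at most $1+1/\delta$. Within a block, the other steps have total $\bar c_t$ at most $\delta Q$.

Let $\tau$ be the first checkpoint with $y_\tau\ge\delta^2$. The code $Z$ records one plus the block number of $\tau$, together with $\lfloor y_\tau/\delta^3\rfloor$. If there is no such checkpoint, set $\tau=\infty$ and $Z=(0,0)$.

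The expected sum of $y_t$ over checkpoints equals the expected number of checkpoints. So both entries of $Z$ have mean at most $2\delta^{-4}$. A nonnegative integer variable of mean $\mu$ has entropy at most $1+\ln(1+\mu)$, which gives the entropy bound.

Set $\hat u_t=0$ for $t<\tau$ and $\hat u_t=\lfloor y_\tau/\delta^3\rfloor\delta^3w_\tau$ for $t\ge\tau$. There are four kinds of steps, each contributing at most $\delta Q$.

1. Steps $t\ge\tau$. Here $u-\hat u_t\le\delta^3w_\tau\le\delta u$, so the relative error is at most $\delta y_t$.
2. Steps $t<\tau$ with $y_t\le\delta$. These include all checkpoints before $\tau$.
3. Other steps $t<\tau$ whose next checkpoint is $\tau$ or does not exist. These are non-checkpoint steps of a single block.
4. The remaining steps. Here $y_t>\delta$ and the next checkpoint $t'$ has $y_{t'}<\delta^2$, so $w_{t'}>w_t/\delta$. Given the past, this has probability at most $\delta$, by the maximal inequality for nonnegative martingales. $\square$

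### 5.3 The upper bound

**Proposition 5.4.** *In the setting of Section 5.2, if $T\ge3$ and $T^{-1/2}\le\eta\le1/(8\ln^2T)$, then*
$$\mathbb E\sum_t\big(L_t(w_t)-L_t(u)\big)\le C_0\Big(\frac{m\ln m}\eta+\eta^2Q\Big),$$
*where $C_0$ is an absolute constant.*

*Proof.* Let $K=\lceil\log_2\ln T\rceil$ and $\beta_k=2^k\eta$. Let $Z_0$ be constant, with $\hat u_0=0$. For $1\le k<K$, take $Z_k$ and $\hat u_{k,t}$ from Lemma 5.3 with $\delta=256^{-k}/m$. Let $Z_K=u$. Then
$$\sum_{k=1}^K\frac{\operatorname{Ent}(Z_k,Z_{k-1})}{\beta_k}\le\frac{Cm\ln m}\eta,\qquad\mathbb E\sum_t\bar c_t\sum_{k<K}128^k\epsilon_{k,t}\le CQ.\tag{9}$$
For the last level we used $\operatorname{Ent}(u)\le m\ln(eT)$ and $\beta_K\ge\eta\ln T$.

Fix $t$ and the past, and use the notation of Section 5.1 with $w=w_t$. Note that $f_0=0$, and set $f_K=f$. Let $[\cdot]$ denote truncation to $[-2\ln T,2\ln T]$. The bounds $-2b\le f\le\ln(2c)$ imply
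$$f\le[f]+2c/T,\qquad[f]\le f+2e^b/T.\tag{10}$$
The increments $d_k=[f_k]-[f_{k-1}]$ sum to $[f]$. Each is a function of $z_t$ and $(Z_k,Z_{k-1})$. They satisfy
$$\beta_k|d_k|\le1,\qquad\sum_{k=1}^K\beta_kd_k^2\le6\sum_{k<K}\beta_k(f-f_k)^2.$$

Let $\tilde{\mathbb E}$ denote expectation when $z_t$ and $(Z_1,\dots,Z_K)$ are drawn *independently* from their conditional distributions given the past. Let $I_k$ be the mutual information between $z_t$ and $(Z_k,Z_{k-1})$ under the true conditional distribution.

The Donsker–Varadhan inequality states that $\mathbb E_Pg\le\mathrm{KL}(P\|P')+\ln\mathbb E_{P'}e^g$. Together with $e^y\le1+y+y^2$ for $y\le1$, it gives
$$\mathbb E_td_k\le I_k/\beta_k+\tilde{\mathbb E}d_k+\beta_k\tilde{\mathbb E}d_k^2.\tag{11}$$
Because $u$ has conditional mean $w$, independence and (7) give
$$\tilde{\mathbb E}\langle r,u\rangle=0,\qquad\tilde{\mathbb E}[e^b/q]\le2\bar c_t,\qquad\tilde{\mathbb E}[c\,\epsilon_k]=\bar c_t\mathbb E_t\epsilon_k.$$
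In particular $\tilde{\mathbb E}f\le-\frac12\tilde{\mathbb E}[q\psi(f)]$ by (8).

Sum (11) over $k$, and apply (8), (10), Lemma 5.2 and $1/T\le\eta^2$. We obtain
$$\mathbb E_t\big[L_t(w_t)-L_t(u)\big]\le\sum_{k=1}^K\frac{I_k}{\beta_k}+\Big(C\alpha-\frac12\Big)\tilde{\mathbb E}[q\psi(f)]+C\alpha^{-5}\eta^2\bar c_t\Big(1+\sum_{k<K}128^k\mathbb E_t\epsilon_k\Big).$$
Choose the absolute constant $\alpha$ so that the middle term is nonpositive. By the chain rule, the expected values of $I_k$ sum over $t$ to at most $\operatorname{Ent}(Z_k,Z_{k-1})$. Now apply (9). $\square$

*Proof of the upper bound in Theorem 5.1.* Consider the game with arbitrary scenarios in which the learner pays $\tilde L_t(w)=L_t(w)-C_0\eta^2c_t(w)$. This function is continuous and convex in $w$. It is uniformly bounded above, since $L_t\le\ln c_t$. Define the finite values
$$V_T=-\min_{u\in U}\sum_tL_t(u),\qquad V_{t-1}=\min_w\sup_{z_t}\big(\tilde L_t(w)+V_t\big).$$

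We use the following form of the minimax theorem [Fan53]. For any family of continuous convex functions $g_z$ on a compact convex set,
$$\min_w\sup_zg_z(w)=\sup_P\min_w\mathbb E_{z\sim P}\,g_z(w),$$
where $P$ ranges over finitely supported distributions. Applying it at every step gives
$$V_0=\sup\ \mathbb E\Big[\sum_t\min_w\mathbb E_t\tilde L_t(w)-\min_{u\in U}\sum_tL_t(u)\Big],$$
where the supremum is over finitely valued random sequences. Proposition 5.4, with $u$ the minimizer in hindsight, shows that $V_0\le C_0m\ln m/\eta$.

Let the learner play a minimizer in the recursion. This can be done measurably, since $V_t$ is a Lipschitz function of the cumulative losses on $U$. On *every* sequence of scenarios,
$$\sum_tL_t(w_t)-\min_{u\in U}\sum_tL_t(u)\le C_0\Big(\frac{m\ln m}\eta+\eta^2\sum_tc_t(w_t)\Big).$$
By (3), $R_T^{\rm cal}\le C_0(m\ln m/\eta+\eta^2nT)+m\ln n$. Take $\eta=(m\ln m/(nT))^{1/3}$, which is admissible for large $T$. $\square$

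### 5.4 The lower bound

The adversary runs about $m/2$ contests at decreasing scales. Each has at least $m/2$ contestants, which is the source of the factor $\ln m$.

*Proof of the lower bound in Theorem 5.1.* All $o(1)$ terms are for fixed $m,n$ as $T\to\infty$.

Let $p^{j,v}$ be the forecast obtained from $p$ by multiplying coordinate $j$ by $e^v$ and normalizing. If expert $i$ reports $p^{j,v_i}$, then the pool is $p^{j,v}$ with $v=\sum_iw_iv_i$. On outcome $j$, its gain over $p$ is $\varphi_a(v)=v-\ln(1-a+ae^v)$, where $a=p(j)$. We have
$$\varphi_a(v)\le(1-a)v\ \text{ for all }v,\qquad\varphi_a(v)\ge(1-a)v-2av^2\ \text{ for }|v|\le2.\tag{12}$$

**The phases.** Let $\zeta=c_3/(mn)$ and $\epsilon=c_4(m\ln m/(nT))^{1/3}$, where $c_3,c_4$ are small absolute constants. There are $\lfloor m/2\rfloor$ phases, each of length $T'=\lfloor T/\lfloor m/2\rfloor\rfloor$. On leftover steps everyone reports $\bar p$ and the outcome is uniform.

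Phase $h$ has scale $\sigma=\zeta^h$ and a set $S$ of $m-h$ contestants. Initially $S=\{1,\dots,m-1\}$, and one contestant leaves after each phase. There are two kinds of *active* steps. In both, the outcome $j$ is uniform on $\{1,\dots,n-1\}$ and the experts outside $S$ report a base forecast $p$.

- A *signal* step has probability $\lambda=(n-1)\epsilon/8$. Here $p\propto(\epsilon,\dots,\epsilon,1)$. Each $i\in S$ reports $p^{j,X_i/\sigma}$, where the $X_i$ are independent fair bits.
- A *toll* step has probability $\lambda'$. Here $p\propto(\frac\epsilon\sigma e^{Y_1},\dots,\frac\epsilon\sigma e^{Y_{n-1}},1)$, where $Y_j=1$ and the other $Y_k$ are independent fair bits. Each $i\in S$ reports $p^{j,-1}$.

For $i\in S$, let $\Gamma_i$ start each phase at zero. It increases by $(1-p(j))X_i$ on a signal step and decreases by $\sigma(1-p(j))$ on a toll step. These increments can be read off from the reports. Choose $\lambda'=(1+o(1))\lambda/(2\sigma)$ so that they have mean zero. By (12), the learner's expected gain over expert $m$ on active steps is at most zero.

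**Calibration.** Experts in the same group, $S$ or its complement, have the same joint measure $P(p,j)$ of report and outcome on active steps. For each group, put $\mu(p)=\max_jP(p,j)/p(j)$. We claim that $\sum_p\mu(p)\le1/4+o(1)$.

Indeed, signal steps contribute at most $1/8+o(1)$ outside $S$. Inside $S$ they contribute at most $(1+(n-1)e^{-1/\sigma})/16+o(1)\le1/8+o(1)$. Toll steps use at most $2^{n-1}$ forecasts, each with $P(p,j)\le\lambda'/((n-1)2^{n-2})$ and $p(j)\ge(1-o(1))\epsilon/\sigma$. They too contribute at most $1/8+o(1)$.

For each group and each $(p,j)$, add a *filler* step of probability $\mu(p)p(j)-P(p,j)$. In it, this group reports $p$, the other group reports $\mathbf e_j$, and $j$ occurs. The total probability used is less than one. With the remaining probability, everyone reports $\bar p$ and the outcome is uniform. Every expert is now calibrated.

To keep the reports in $\mathcal D$, replace each report $p$ by $(1-\xi)p+\xi\bar p$, and resample the outcome uniformly with probability $\xi$. This preserves calibration. Now let $\xi\to0$ with $T$ fixed. Resampled outcomes contribute $O(T\xi\ln(n/\xi))\to0$, and losses on active steps converge uniformly in the weights. On filler steps, any fixed vector that gives both groups positive weight has loss tending to zero, while the learner's loss is nonnegative.

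It therefore suffices to exhibit a comparator that takes finitely many values, always gives both groups positive weight, and has large expected gain on active steps.

**The comparator.** At the end of phase $h$, remove from $S$ an expert $i_h$ maximizing $\Gamma_i$. Set $u_{i_h}=\zeta^h$ if $\Gamma_{i_h}>0$, and $u_{i_h}=\zeta^{h+1}$ otherwise. Give all remaining weight to expert $m$.

In each phase both groups have positive weight, and $S$ has weight at most $2\sigma$. Let $N=\lambda T'$. By (12), the expected gain of $u$ over expert $m$ in a phase is at least
$$\mathbb E\sum_{i\in S}\frac{u_i}\sigma\Gamma_i-C\epsilon N\ \ge\ \mathbb E\Big(\max_{i\in S}\Gamma_i\Big)_+-3\zeta\,\mathbb E\max_{i\in S}|\Gamma_i|-C\epsilon N.$$

The increments of $\Gamma$ are independent and bounded, and $N\to\infty$. By the central limit theorem, $(\Gamma_i/\sqrt N)_{i\in S}$ converges in distribution to
$$\Big(\tfrac12g_i+\sqrt{\tfrac14+\tfrac\sigma2}\;g_0\Big)_{i\in S},$$
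where the $g$'s are independent standard Gaussians. Since $|S|\ge m/2$, the first term is $\Omega(\sqrt{N\ln m})$ for large $T$. Each $\Gamma_i$ has variance at most $N$, so the second term is at most $3\zeta\sqrt{mN}$. Finally, $N=\Theta(n\epsilon T/m)$ gives $\epsilon N\le Cc_4^{3/2}\sqrt{N\ln m}$.

For small $c_3,c_4$ the first term dominates. Summing over phases, the regret is
$$\Omega\big(m\sqrt{N\ln m}\big)=\Omega\big((m\ln m)^{2/3}(nT)^{1/3}\big).\qquad\square$$

## 6. Convex exposure is necessary

Neyman and Roughgarden ask whether their concavity theorem survives without convex exposure and, if not, whether no-regret learning does.

**Theorem 6.1.** *Suppose that $s$ does not have convex exposure, and let $m\ge2n$. Then some scenario has a loss $L$ that is not convex, and $R_T^{\rm adv}=\Omega(T)$.*

*Proof.* Let $\mathcal K$ be the convex hull of $\mathcal E$. We first record two facts about $\mathcal E$.

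First, $\mathcal E$ contains a neighborhood of $\ell(\bar p)$. For nearby $\theta$ the point $x(\theta)$ is interior, and the first-order condition gives $\theta=\ell(x(\theta))$ modulo $\mathbf 1$.

Second, $\mathcal E$ is closed. Suppose that $\ell(p^k)+c_k\mathbf 1$ converges, and pass to a subsequence with $p^k\to p$. A coordinate with $p(j)>0$ shows that $c_k$ converges. By continuity, $p\in\mathcal D$ and the limit lies in $\mathcal E$.

Hence there is a point $\theta\in\operatorname{int}\mathcal K\setminus\mathcal E$. Let $p=x(\theta)$ and $Z=\{k:p(k)=0\}$. By (1), $\theta=\ell(p)+\mu+\Phi(\theta)\mathbf 1$, where $\mu\ge0$ is nonzero and supported on $Z$. Every point of the form $\ell(p)+\mu'+c\mathbf 1$, with $\mu'\ge0$ supported on $Z$, is mapped to $p$ by $x(\cdot)$. So after perturbing $\theta$ we may assume that $\mu_k>0$ for all $k\in Z$.

Fix $j\in Z$, and suppose that $\theta'\mapsto\ell(x(\theta');j)$ is convex on $\mathcal K$. Let $a$ be a subgradient at $\theta$. The function is locally constant along $\mathbf 1$ and along $\mathbf e_k$ for $k\in Z$. Thus $\langle a,\mathbf 1\rangle=0$ and $a$ vanishes on $Z$. The subgradient inequality at $\theta'=\ell(q)$ becomes
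$$\langle\mathbf e_j-a,\ \ell(q)-\ell(p)\rangle\ge0\qquad\text{for all }q\in\mathcal D.$$
Properness also gives $\langle p,\ell(q)-\ell(p)\rangle\ge0$. For small $\tau>0$, the point $q=(1-\tau)p+\tau(\mathbf e_j-a)$ lies in $\mathcal D$ and differs from $p$. Combining the two inequalities gives $\langle q,\ell(q)-\ell(p)\rangle\ge0$, which contradicts strict properness.

So this continuous function fails midpoint convexity at two points of $\mathcal K$. By Carathéodory's theorem, each is a mixture of at most $n$ loss vectors, modulo $\mathbf 1$. Using these forecasts as reports, we obtain a scenario and weights $u,u'$ with
$$L(v)>\tfrac12\big(L(u)+L(u')\big),\qquad v=\tfrac12(u+u').$$

Next consider any $w\ne v$, and choose $i$ with $w_i>v_i$. Let expert $i$ report $x(\ell(\bar p)+\tau\mathbf e_1)$, let the others report $\bar p$, and let outcome 1 occur. Since $\mathcal E$ contains a neighborhood of $\ell(\bar p)$, as $\tau\downarrow0$ we have
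$$L(w')=\ell(\bar p;1)+\tau w_i'(1-1/n)+o(\tau).$$
For small $\tau$, this gives $L(w)>\frac12(L(u)+L(u'))$.

Thus every $w$ has a scenario in which $L(w)-\frac12(L(u)+L(u'))$ is positive. By compactness, this gap can be made at least a fixed $c>0$. An adversary who always plays such a scenario forces regret at least $cT$ against $u$ or $u'$. $\square$

**Remark 6.2.** For bounded rules, randomization restores $o(T)$ regret if the adversary does not see the current draw. The loss is uniformly continuous in the weights and reports. Hence, for each $\epsilon>0$, one finite set of weight vectors approximates all others to within $\epsilon$ in every scenario. Randomized exponential weights on this set has regret $\epsilon T+O_\epsilon(\sqrt T)$.

## 7. Conclusions and future work

Three questions remain open.

- The optimal algorithm of Section 5 is defined by backward induction and is not efficient. By Theorems 4.2(b) and 5.1, the algorithm of Section 4 has regret $O(T^{1/3}\log T)$ for fixed $m,n$, but its grid is exponential in $m$. Can the optimal rate be attained in polynomial time?
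- Theorem 5.1 takes $T$ large relative to $m$ and $n$. What is the rate for short horizons?
- Does Theorem 4.2(b) hold for rules that are not cautious?

## References

[AABR09] J. Abernethy, A. Agarwal, P. Bartlett, A. Rakhlin. A stochastic view of optimal regret through minimax duality. COLT 2009.

[AAV18] A. Asadi, E. Abbe, S. Verdú. Chaining mutual information and tightening generalization bounds. NeurIPS 2018.

[BDKP15] S. Bubeck, O. Dekel, T. Koren, Y. Peres. Bandit convex optimization: $\sqrt T$ regret in one dimension. COLT 2015.

[BJM06] P. Bartlett, M. Jordan, J. McAuliffe. Convexity, classification, and risk bounds. *JASA*, 2006.

[Cov91] T. Cover. Universal portfolios. *Mathematical Finance*, 1991.

[Fan53] K. Fan. Minimax theorems. *PNAS*, 1953.

[FKLMS18] D. Foster, S. Kale, H. Luo, M. Mohri, K. Sridharan. Logistic regression: the importance of being improper. COLT 2018.

[HAK07] E. Hazan, A. Agarwal, S. Kale. Logarithmic regret algorithms for online convex optimization. *Machine Learning*, 2007.

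[HKL14] E. Hazan, T. Koren, K. Levy. Logistic regression: tight bounds for stochastic and online optimization. COLT 2014.

[KI24] T. Kamijima, S. Ito. Contaminated online convex optimization. arXiv:2404.18093.

[KW99] J. Kivinen, M. Warmuth. Averaging expert predictions. EuroCOLT 1999.

[LS19] T. Lattimore, C. Szepesvári. An information-theoretic approach to minimax regret in partial monitoring. COLT 2019.

[NR23a] E. Neyman, T. Roughgarden. From proper scoring rules to max-min optimal forecast aggregation. *Operations Research*, 2023. arXiv:2102.07081.

[NR23b] E. Neyman, T. Roughgarden. No-regret learning with unbounded losses: the case of logarithmic pooling. NeurIPS 2023. arXiv:2202.11219.

[RV16] D. Russo, B. Van Roy. An information-theoretic analysis of Thompson sampling. *JMLR*, 2016.

## A. Details omitted from Section 4

*Proof of Proposition 4.3.* The gradient $g_t$ of $L_t$ at $w_t$ has coordinates $\langle\ell(p_i),\mathbf e_j-p_{w_t}\rangle\in[-B,B]$. For any $u$,
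$$x_t:=\langle g_t,w_t-u\rangle=\langle\ell(p_{w_t})-\ell(p_u),\mathbf e_j-p_{w_t}\rangle=L_t(w_t)-L_t(u)+D(p_{w_t}\|p_u).$$

Fix $\delta>0$ and put $\lambda=\delta\sqrt T$. Run the Online Newton Step with $\Sigma_t=\lambda I+\lambda^{-1}\sum_{t'\le t}g_{t'}g_{t'}^\top$. That is, $w_{t+1}$ is the projection of $w_t-\Sigma_t^{-1}g_t$ onto $\Delta^m$ in the $\Sigma_t$-norm. Then
$$2x_t\le\|w_t-u\|_{\Sigma_t}^2-\|w_{t+1}-u\|_{\Sigma_t}^2+g_t^\top\Sigma_t^{-1}g_t,\qquad g_t^\top\Sigma_t^{-1}g_t\le\lambda\ln\frac{\det\Sigma_t}{\det\Sigma_{t-1}}.$$
Summing as in [HAK07],
$$\sum_tx_t\le\lambda+\frac1{2\lambda}\sum_tx_t^2+\frac{m\lambda}2\ln\Big(1+\frac{B^2}{\delta^2}\Big).$$

By compactness and strict properness, $|x_t|\ge\delta$ implies that $D(p_{w_t}\|p_u)$ is at least a positive constant depending only on $s$ and $\delta$. Since $|x_t|\le2B$, for large $T$ we have $x_t^2/(2\lambda)\le D(p_{w_t}\|p_u)+\delta^2/(2\lambda)$. The regret is then at most
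$$\delta\sqrt T\Big(\frac32+\frac m2\ln\Big(1+\frac{B^2}{\delta^2}\Big)\Big).$$
Let $\delta\to0$. $\square$

*Proof of Corollary 4.4.* Implied constants depend on $n$ and $\gamma$. The score is $h(p(j))-\frac1\gamma\sum_kp(k)^\gamma$, where $h(a)=a^{\gamma-1}/(\gamma-1)$ is increasing and concave. Concavity gives $\sum_kh^{-1}(\sum_iw_ih(p_i(k)))\le1$. So for some $c\ge0$ there is a forecast $x$ with $h(x(k))=\sum_iw_ih(p_i(k))+c$ for all $k$. Thus the rule has convex exposure (as noted in [NR23a]) and is cautious. It remains to show that $\rho_T^{\rm cal}\asymp T^\beta$.

For the lower bound, take $p(j)=\epsilon$ and $q(j)=2\epsilon$, with the remaining mass spread evenly. Then $d\asymp\epsilon^{\gamma-1}$ and $J\lesssim\epsilon^\gamma$. The choices $\epsilon=1/T$ and $\epsilon=T^{-1/3}$ give the two exponents.

For the upper bound, let $\epsilon=\min\{p(j),q(j)\}$, and let $x$ be the equally weighted pool of $p$ and $q$. Then $x(j)\ge\epsilon$. Taylor's theorem gives
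$$\sum_k(x(k)-p(k))^2\max\{x(k),p(k)\}^{\gamma-2}\le2D(x\|p)\le4J.$$
Let $a\le b$ be the two numbers $x(j)$ and $p(j)$. Using $1-y^r\le2(1-y)$ for $y\in[0,1]$ and $r\in(0,2]$, we obtain
$$\Big|\sum_k\big(x(k)^\gamma-p(k)^\gamma\big)\Big|\lesssim\sqrt J,\qquad h(b)-h(a)\lesssim\begin{cases}\sqrt{Ja^{\gamma-2}},&\gamma<1,\\ \min\{\sqrt{Jb^{\gamma-2}},\,b^{\gamma-1}\},&\gamma>1.\end{cases}$$
The same bounds hold with $q$ in place of $p$. Hence $d^2/J\lesssim\epsilon^{\gamma-2}$.

If $\gamma<1$, we also have $d\lesssim\epsilon^{\gamma-1}$. The minimum in Definition 4.1 is then at most a constant times
$$\min\{\epsilon^\gamma T,\ \epsilon^{\gamma-1/2}\sqrt T,\ \epsilon^{\gamma-2}\}\le T^\beta.$$

If $\gamma>1$, let $\epsilon_0=T^{-1/3}$. The case $\epsilon\ge\epsilon_0$ follows from the bound on $d^2/J$. If $\epsilon<\epsilon_0$, splitting according to whether $b\ge\epsilon_0$ gives $d\lesssim\sqrt{J\epsilon_0^{\gamma-2}}+\epsilon_0^{\gamma-1}$. So either $d^2/J\lesssim\epsilon_0^{\gamma-2}=T^\beta$, or $d\sqrt{\epsilon T}\lesssim\epsilon_0^{\gamma-1}T^{1/3}=T^\beta$. $\square$
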